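\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\kk}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gr}{\mathsf G}
\newcommand{\cat}{\mathscr C}
\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cP}{\mathscr P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Sk}{\mathcal S}
\newcommand{\unit}{\mathbf 1}
\newcommand{\mt}{\mathsf t}
\newcommand{\chr}{\mathsf c}
\newcommand{\Proj}{\mathsf{Proj}}
\newcommand{\Cob}{\mathbf{Cob}^{\mathsf{nc}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
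\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Vect}{Vect}

\begin{document}
\title[Framed and combed skein HQFTs]{Framed and combed skein 2+1-$\Gr$-HQFTs from non-spherical categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gr$ be a group. We prove that every $\Gr$-finite rigid category over a perfect field defines a non-compact 2+1-$\Gr$-HQFT on framed cobordisms, and one on combed cobordisms if it is pivotal. No modified trace, unimodularity or chromatic map is assumed. The combed theory forgets the combing exactly when the category is spherical, and it is then the skein HQFT of Costantino, Geer, Ha\"ioun and Patureau-Mirand. Examples include all finite tensor categories and the unrestricted quantum Borel algebra.
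\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
A $(2+1)$-dimensional topological quantum field theory (TQFT) is a symmetric monoidal functor from a category of 3-dimensional cobordisms to vector spaces \cite{Ati88}. Spherical fusion categories of non-zero dimension give such functors by the Turaev--Viro state sum \cite{TV92,BW96}. A grading by a group $\Gr$ leads to a homotopy quantum field theory ($\Gr$-HQFT), in which all manifolds carry principal $\Gr$-bundles \cite{Tur10}.

Costantino, Geer, Patureau-Mirand and Virelizier \cite{CGPV23} removed the hypothesis of semisimplicity. Their state spaces are admissible skein modules. Their functor is \emph{non-compact}: it is defined on the cobordisms all of whose components have a non-empty source, and they show that it does not extend to all cobordisms in the non-semisimple case. Costantino, Geer, Ha\"ioun and Patureau-Mirand \cite[Theorem 6.7]{CGHP26} proved the graded version: every $\Gr$-chromatic category defines a non-compact $\Gr$-HQFT. Besides a finiteness condition, such a category has a pivotal structure, a non-degenerate two-sided modified trace (m-trace) and a chromatic map. The later papers \cite{RW26,BCG26} also work with spherical categories. The m-trace is a serious restriction, because it forces unimodularity. The problem of treating non-unimodular graded categories, and in particular the Borel algebra of the unrestricted quantum group, is raised in the introduction of \cite{CGPV23}.

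Without an m-trace the admissible skein module of the sphere is zero, and one expects the manifolds to need a tangential structure. Kuperberg \cite{Kup96} defined invariants of framed 3-manifolds from arbitrary finite dimensional Hopf algebras. Douglas, Schommer-Pries and Snyder \cite{DSS20} obtained from the cobordism hypothesis a framed 3-dimensional theory for every separable, hence semisimple, tensor category. For a general finite tensor category they obtained a 3-framed 2-dimensional theory. They observed that it takes values on some 3-manifolds, left open on which ones, and predicted that pivotal structures correspond to combings. Skein modules of surfaces have been studied for non-spherical fusion categories \cite{Run20}, for non-pivotal categories \cite{KST24} and for twisted pivotal categories \cite{HSS26}. These three works do not construct the maps of 3-dimensional cobordisms.

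\subsection*{Results}
We remove the pivotal structure, the m-trace and the chromatic map from the hypotheses of \cite[Theorem 6.7]{CGHP26}. What remains is called a \emph{$\Gr$-finite category} (Definition \ref{D:finite}). It need not be abelian.

We begin by defining skein modules of surfaces $\Sigma$ with a framing or a combing of $T\Sigma\oplus\R$. Wherever the combing is opposite to the normal vector, a graph has an end colored by the distinguished invertible object. Theorem \ref{T:transport} shows that homotopies of framings or combings act on these modules.

Next we determine when chromatic maps exist. For abelian categories over an algebraically closed field their existence is proved in \cite{CGPV23,CGHP26}.

\begin{theorem*}[Theorem \ref{T:chromatic}]
Over a perfect field, every $\Gr$-finite spherical category is $\Gr$-chromatic. Over every imperfect field there is a finite spherical category with no chromatic map.
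\end{theorem*}

Our main result is the following.

\begin{theorem*}[Theorem \ref{T:main}]
Let $\cat$ be a $\Gr$-finite category over a perfect field. Its skein modules are the state spaces of a finite dimensional non-compact $\Gr$-HQFT on framed cobordisms. If $\cat$ is pivotal, there is such an HQFT on combed cobordisms.
\end{theorem*}

In particular, every finite tensor category over a perfect field defines a non-compact framed TQFT. Over an arbitrary field the theorem holds under a condition which all $\Gr$-chromatic categories satisfy. The next statement shows that it extends the theorem of \cite{CGHP26}, and that the combing is needed in every non-spherical case.

\begin{theorem*}[Theorem \ref{T:compare}]
Let $\cat$ be pivotal. The state space of a surface combed by its normal vector is the graded admissible skein module of \cite{CGHP26}. The combed HQFT comes from an oriented one if and only if $\cat$ is spherical, and it then comes from the HQFT of \cite{CGHP26}.
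\end{theorem*}

We end with the unrestricted quantum Borel algebra, for which the theory depends on the combing already on $S^3$. We do not compare our invariants with Kuperberg's, and we do not treat the oriented theories expected in \cite{HSS26}.

Two ideas behind the proof come from earlier work. Defining handle maps one index at a time, by inverting pairings, is due to Walker \cite{Wal21}; a non-semisimple version has been announced by Reutter and Walker (see the introduction of \cite{CGPV23}). That a sphere should carry one insertion of an invertible central object appears in \cite{Run20}, and algebraically in \cite{GKP22,MW22}. Our task is to make these insertions homotopy invariant and to prove that the pairings are perfect.

\section{Preliminaries}
\subsection{$\Gr$-finite categories}
Let $\kk$ be a field. As in \cite{CGHP26}, a \emph{monoidal $\kk$-category} is an essentially small additive $\kk$-linear monoidal category with finite dimensional hom-spaces and $\End(\unit)=\kk$. It is \emph{sharp} if every non-zero morphism to $\unit$ is an epimorphism and every non-zero epimorphism from $\unit$ is invertible. It is \emph{rigid} if each object $X$ has duals $X^*$ and ${}^*X$ on both sides. We write $\ev_X:X^*\otimes X\to\unit$ and $\coev_X:\unit\to X\otimes X^*$, and we suppress associators.

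\begin{definition}\label{D:finite}
A \emph{$\Gr$-finite category} is a sharp rigid monoidal $\kk$-category $\cat=\bigoplus_{g\in\Gr}\cat_g$, with $\cat_g\otimes\cat_h\subset\cat_{gh}$, in which each $\cat_g$ has a projective object $W_g\neq0$ such that every projective object of $\cat_g$ is a retract of some $W_g^{\oplus n}$. It is \emph{spherical} if it is pivotal and its ideal $\Proj$ of projective objects has a non-degenerate m-trace.
\end{definition}

We fix a $\Gr$-finite category $\cat$ and denote by $\cP$ the idempotent completion of $\Proj$. This is a Krull--Schmidt category, stable under duals, with finitely many indecomposables in each degree. Tensoring with an object preserves epimorphisms, so
\begin{equation}\label{E:split}
\Id_P\otimes\varepsilon\ \text{ and }\ \varepsilon\otimes\Id_P\ \text{ are split epimorphisms for $P\in\cP$ and $0\neq\varepsilon:X\to\unit$.}
\end{equation}
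In particular $P$ is a retract of $P\otimes X^*\otimes X$ whenever $X\neq0$.

\subsection{The abelian envelope}
Call a morphism $f$ of $\cP$ \emph{split} if it is the direct sum of an isomorphism and a zero morphism. Equivalently, $f=ff'f$ for some $f'$; thus summands of split morphisms are split. The next proof adapts an argument of \cite{KMMZ19}. Envelopes of the kind constructed here are studied in \cite{BEO23,Str24}.

\begin{lemma}\label{L:split}
For every morphism $f$ and object $P$ of $\cP$, the morphisms $\Id_P\otimes f$ and $f\otimes\Id_P$ are split.
\end{lemma}
\begin{proof}
By symmetry we only treat $\Id_P\otimes f$. Let $P_i$ be the indecomposables of $\cP_1$ and let $W$ be their sum. Suppose first that $f:Q\to R$ has degree $1$.

If $f\neq0$, then $\Id_W\otimes f$ is not in the radical of $\cP$. Indeed, $\varepsilon=\ev_R(\Id_{R^*}\otimes f)$ is non-zero, the split epimorphism $\Id_W\otimes\varepsilon$ factors through $\Id_{W\otimes R^*}\otimes f$, and $W\otimes R^*$ is a retract of some $W^{\oplus n}$.

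By \eqref{E:split}, left multiplication by $[W]$ on $\R\otimes K_0(\cP_1)$ has a positive matrix. Let $\kappa$ be its Perron--Frobenius eigenvalue, and let $d$ be a positive linear form with $d([W]y)=\kappa d(y)$. Then $x=\lim\kappa^{-n}[W]^n=\sum x_i[P_i]$ satisfies $x_i>0$, $x^2=x$ and $d(xy)=d(y)$.

Every morphism $f$ of $\cP_1$ is the direct sum of an isomorphism and a radical morphism, and the source $I$ of the isomorphism is unique up to isomorphism. Put $\nu(f)=d([I])$, and let $\nu(y,f)$ be linear in $y$ with $\nu([P],f)=\nu(\Id_P\otimes f)$. Write $\Id_{P_i}\otimes f$ as the sum of an isomorphism with source $I_i$ and a radical morphism $f_i$. Then
\[
\nu(x,f)=\nu(x^2,f)=\sum_ix_i\bigl(d(x[I_i])+\nu(x,f_i)\bigr)=\nu(x,f)+\sum_ix_i\,\nu(x,f_i).
\]
So each $\Id_W\otimes f_i$ is radical, and $f_i=0$. Thus $\Id_W\otimes f$ is split.

If $f$ has degree $g$, put $U=W\otimes W_{g^{-1}}$. Then $\Id_U\otimes f$ is split, and every $P$ is a retract of $P\otimes U^*\otimes U$.
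\end{proof}

\begin{proposition}\label{P:envelope}
The abelian category $\cA=\bigoplus_g\operatorname{mod-}\End(W_g)$ is rigid monoidal with simple unit, and its category of projectives is $\cP$. There is a graded monoidal functor $\iota:\cat\to\cA$ which is bijective on $\Hom(X,Y)$ when $X$ or $Y$ is projective. A pivotal structure on $\cat$ extends to $\cA$.
\end{proposition}
\begin{proof}
View $\cA$ as the category of finitely presented contravariant functors on $\cP$, and extend $\otimes$ right exactly in each variable. For $P\in\cP$ we have $N\otimes P\cong N(-\otimes{}^*P)$, since both sides are right exact in $N$ and agree on $\cP$. Hence $-\otimes P$ is exact, and it is faithful for $P\neq0$ by \eqref{E:split}. The same holds for $P\otimes-$.

Put $\iota X=\Hom(-,X)$. The natural map $\iota X\otimes\iota Y\to\iota(X\otimes Y)$ is invertible for projective $Y$ by the formula above. It is then invertible for all $Y$, as one sees by tensoring with $P$. In particular $\iota\unit$ is a unit. By sharpness it is generated by any non-zero element, so it is simple.

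By Lemma \ref{L:split}, $P\otimes N$ and $N\otimes P$ are projective. So $P\otimes N\otimes-$ is exact, and therefore $N\otimes-$ is exact; likewise for $-\otimes N$. When $\otimes$ is biexact, the cokernel of a morphism $f$ between dualizable objects has the duals $\ker f^*$ and $\ker{}^*f$. Thus $\cA$ is rigid. The claim on hom-spaces follows from the Yoneda lemma and duality. The double dual is exact, so a pivotal structure extends from $\cP$ to $\cA$.
\end{proof}

By duality, the projective and the injective objects of $\cA$ coincide. From now on morphisms are taken in $\cA$. A \emph{scalar} is an element $\mu\in\End_\cA(\unit)$ such that $\mu\otimes\Id_X=\Id_X\otimes\mu$ for all $X$. Scalars form a finite extension of $\kk$. If $\kk$ is algebraically closed, then $\End_\cA(\unit)=\kk$.

\subsection{Graphical calculus}
We treat two cases together. In the \emph{framed case}, let $\cB$ be the category of pairs $(X,\phi_X)$, where $X\in\cA$ and $\phi_X:X\to X^{**}$ is an isomorphism, with \emph{all} morphisms of $\cA$ as morphisms. In the \emph{combed case}, $\cat$ is pivotal and we only allow the $\phi_X$ given by the pivotal structure. In both cases every projective is a retract of a projective of $\cB$, because the double dual permutes the indecomposables of $\cP_g$.

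The morphisms commuting with the $\phi_X$ form a pivotal category $\cB^\sigma$, which in the framed case is the pivotal cover of \cite{Shi15}. So we also have $\ev'_X:X\otimes X^*\to\unit$ and $\coev'_X:\unit\to X^*\otimes X$. Diagrams are read upwards, and $\Id_X$ is oriented upwards. A planar $\cB$-colored diagram with upright coupons has a value. By the zig-zag relations, this value is invariant under isotopies which keep the coupons upright.

Let $\sigma f$ be the value obtained by giving a coupon $f$ one full counterclockwise turn, dragging its strands. Then $\sigma^{-1}f=\phi^{-1}f^{**}\phi$. So $\sigma$ is a monoidal automorphism of $\cB$ whose fixed morphisms are those of $\cB^\sigma$. In the combed case $\sigma=\Id$. For $f:X\to Y$ we have
\begin{equation}\label{E:slide}
(\Id_{X^*}\otimes f)\coev'_X=((\sigma f)^*\otimes\Id_Y)\coev'_Y.
\end{equation}

\subsection{The distinguished invertible object}
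We need a precise form of the Radford isomorphism of \cite{ENO04}; compare \cite{GKP22,MW22} for pivotal categories. The functor $P\mapsto\Hom(P,\unit)^*$ on injective objects is simple. Hence there are a simple object $D\in\cA_1$ and perfect pairings
\[
\langle\ ,\ \rangle:\Hom(P,\unit)\otimes_\kk\Hom(D,P)\to\kk,\qquad\langle xf,y\rangle=\langle x,fy\rangle,
\]
for $P\in\cP$. These data are unique up to a unique isomorphism. Applying this to their double dual gives $\phi_D$ such that $\langle\sigma x,\sigma y\rangle=\langle x,y\rangle$. In the combed case the given $\phi_D$ has this property. Thus $D\in\cB$.

The object $D$ is invertible. Indeed, $\Hom(X\otimes D,P)\cong\Hom(P,{}^{**}X)^*$ for projective $P$. Using this twice gives $\dim\Hom(P\otimes D,Q\otimes D)=\dim\Hom(P,Q)$ for $P,Q\in\cP$. So the monomorphism $\Id_Q\otimes\coev_D$ is invertible. Hence $\coev_D$ is invertible, and so is $\ev_D$ by the zig-zag relation.

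Let $X,P\in\cB$ with $P$ projective, and let $x:X\otimes P\to\unit$ and $y:D\to X\otimes P$. Put $\hat y=(\ev_X\otimes\Id_P)(\Id_{X^*}\otimes y)$. Given $\beta_{X^*}:D\otimes X^*\to X^*\otimes D$, we bend the $X$-strand around $x$ and around $y$:
\begin{align*}
r_X(x)&=\ev_X(\Id_{X^*}\otimes x\otimes\Id_X)(\coev'_X\otimes\Id_{P\otimes X}):P\otimes X\to\unit,\\
r'_X(y)&=(\hat y\beta_{X^*}\otimes\Id_X)(\Id_D\otimes\coev'_X):D\to P\otimes X.
\end{align*}

\begin{lemma}\label{L:beta}
There is a unique half-braiding $\beta_X:D\otimes X\to X\otimes D$ in $\cB^\sigma$ such that
\begin{equation}\label{E:rotation}
\langle r_X(x),r'_X(y)\rangle=\langle x,y\rangle.
\end{equation}
For every morphism $f:X\to Y$ of $\cB$ it satisfies
\begin{equation}\label{E:radford}
(f\otimes\Id_D)\beta_X=\beta_Y(\Id_D\otimes\sigma^2f).
\end{equation}
\end{lemma}
\begin{proof}
The inverse transpose of $r_X$ is an isomorphism from $\Hom(X^*\otimes D,P)$ to $\Hom(D\otimes X^*,P)$, natural in $P$. The objects $P$ are injective cogenerators, so it is induced by a unique isomorphism $\beta_{X^*}$. This isomorphism is fixed by $\sigma$, since $r_X$ and the pairing are.

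By \eqref{E:slide} we have $r_X(x(f\otimes\Id_P))=r_Y(x)(\Id_P\otimes\sigma f)$. Transposing gives $r'_Y((f\otimes\Id_P)y)=(\Id_P\otimes\sigma f)r'_X(y)$. By \eqref{E:slide} again, this is \eqref{E:radford} for $f^*$. In particular $\beta$ is natural on $\cB^\sigma$. Every object of $\cB^\sigma$ is isomorphic to a dual, so $\beta$ and \eqref{E:radford} extend to all objects. Finally $r_{X\otimes Y}=r_Yr_X$ shows that $\beta$ is multiplicative.
\end{proof}

We draw $\beta$ as a crossing in which the $D$-strand passes over. A clockwise $D$-colored circle has the value $\lambda=\ev'_D\coev_D$. Since $D$ is central and invertible, $\lambda$ is a non-zero scalar, and a counterclockwise circle has the value $\lambda^{-1}$.

\begin{lemma}\label{L:curl}
Consider a $D$-strand with one counterclockwise curl, whose first passage through the crossing is the upper one. This curl has the value $1$. With the orientation of the strand reversed, it has the value $\lambda^2$.
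\end{lemma}
\begin{proof}
Let $\theta\in\End(D)$ be the curl, and let $y_0:D\to P_0$ be an injective hull. Extend $\phi_D$ to $P_0$, so that $\sigma y_0=y_0$. Take a projective $Q\neq0$ in $\cB$ and put $P=Q^*\otimes P_0$. Then $y=\coev_Q\otimes y_0:D\to Q\otimes P$ is a monomorphism fixed by $\sigma$. The map $r_Pr_Q$ winds all strands of $x$ around it, so it is $\sigma^{\pm1}$. Sliding $y$ along its strands gives $r'_Pr'_Q(y)=y\theta$. Therefore
\[
\langle\sigma^{\pm1}x,y\theta\rangle=\langle x,y\rangle=\langle\sigma^{\pm1}x,y\rangle
\]
for all $x$, and $\theta=\Id_D$.

A crossing of two $D$-strands is a scalar times its oriented smoothing. Reversing the orientation of the curl keeps this scalar, and replaces a counterclockwise circle in the smoothing by a clockwise one.
\end{proof}

\section{Framed and combed $\Gr$-decorated cobordisms}
A \emph{combing} of an oriented vector bundle $V$ of rank $3$ is a nowhere zero section $v$. A \emph{framing} is a combing together with a nowhere zero section $e$ of $V/\R v$; up to a contractible choice, it is a positive trivialization of $V$. The word \emph{structure} means a framing or a combing, according to the case. The space $\cY$ of structures on the vector space $\R^3$ is homotopy equivalent to $SO(3)$ or to $S^2$.

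A \emph{decorated surface} is a compact oriented surface $F$ with a principal $\Gr$-bundle $E$ and a structure on $TF\oplus\R n$. Write $v=w+an$ with $w$ tangent to $F$. A point is \emph{singular} if $w=0$ and $a<0$ there. We require that $\partial F$ contain no singular point. The structure is \emph{regular} if there is no singular point at all. It is \emph{generic} if $dw$ is invertible at each singular point; the \emph{sign} of such a point is that of $\det dw$.

Regular combings form a contractible space, since $v$ can be moved linearly to $n$. By Hopf's theorem, a generic combing of a closed connected surface is determined up to homotopy by the signed number of its singular points. The constant combing of $\R^3$ has one singular point on the unit sphere, and it is positive. So every combing of a sphere with a single, positive, singular point extends over the ball.

In the framed case, transporting $e$ along the segment from $v$ to $n$ gives a nowhere zero tangent field $e_F$ away from the singular points. The auxiliary metric used here is a contractible choice, which we ignore. The field $e_F$ has index $2$ at a positive singular point, by the Poincar\'e--Hopf theorem on the unit sphere.

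\begin{definition}
The objects of $\Cob_{\rm fr}$ (resp.\ $\Cob_{\rm cb}$) are the closed decorated surfaces with a generic framing (resp.\ combing). A morphism is an oriented cobordism $M$, each component of which meets the source, with a $\Gr$-bundle and a structure on $TM$ extending those of the boundary. Here $n$ points inwards on the source and outwards on the target. Morphisms are taken up to diffeomorphism, isomorphism of bundles and homotopy of structures, all relative to the boundary.
\end{definition}

Disjoint union makes these categories symmetric monoidal. Without the structures one gets a category equivalent to that of \cite{CGHP26}, where bundles are described by base points and holonomies.

\section{Admissible skein modules with singular points}
\subsection{Definition}
Let $F$ be a generic decorated surface. An \emph{angle} between two non-zero tangent vectors at $p$ is a homotopy class of paths joining them in $T_pF\setminus\{0\}$. We write angles as real numbers.

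A \emph{graph} in $F$ is a ribbon graph colored by homogeneous objects and by morphisms of $\cB$, with the following features.
\begin{enumerate}
\item Its complement carries a section of $E$. The section is multiplied by $g$ when one crosses an edge of degree $g$ from left to right.
\item Each singular point $z$ is the end of exactly one edge, the \emph{leg} at $z$. The leg is colored by $D$. It leaves $z$ if $z$ is positive and enters $z$ if $z$ is negative.
\item Each leg has a \emph{phase}: an angle from its oriented tangent at $z$ to the limiting direction of $w$ along the leg.
\item In the framed case, each coupon has an angle from $e_F$ to its vertical direction.
\end{enumerate}
A graph is \emph{admissible} if each component of $F$ contains an edge with a projective color. A graph induces on $\partial F$, and on any transverse curve, a \emph{marking}: signed colored points and a section on their complement. A marking is \emph{admissible} if each component of the curve has a point with a projective color.

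A graph has a value in any box without singular points. In the framed case, deform $e_F$ to the vertical field of the box, turn each coupon back through its angle, and evaluate. Another deformation changes the value by a power of $\sigma$, so linear relations between values are well defined.

\begin{definition}
Let $b$ be a marking of $\partial F$. The \emph{skein module} $\Sk(F,b)$ is spanned by the admissible graphs with boundary $b$, modulo the following relations.
\begin{enumerate}
\item[(S0)] Isotopies fixing $\partial F$ and the singular points. Legs may turn, and sections and angles are carried along.
\item[(S1)] Linear relations between the values, in a box without singular points, of graphs which agree outside the box. The component of $F$ containing the box must contain part of a projective edge outside it.
\item[(S2)] An edge next to a singular point, on the side opposite to the leg, may be pushed through this point. It then crosses under the leg.
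\item[(S3)] Adding $2\pi$ to the phase at a point of sign $\pm$ multiplies the graph by $\lambda^{\pm1}$.
\end{enumerate}
\end{definition}
Here a scalar acts by inserting a coupon in the relevant component. Disjoint unions go to tensor products.

\begin{lemma}\label{L:legs}
One obtains the same module by fixing the direction and the phase of every leg, and imposing only (S1), (S2) and the isotopies which keep these data.
\end{lemma}
\begin{proof}
We can turn each leg to the chosen direction and correct its phase by (S3). We must show that an extra clockwise turn does not change the result. It makes the leg spiral counterclockwise away from $z$, and (S2) converts the spiral into the curl of Lemma \ref{L:curl}. If $z$ is positive, the curl has the value $1$ and the phase is unchanged. If $z$ is negative, the curl has the value $\lambda^2$. In that case $dw$ reverses the orientation, so the phase increases by $4\pi$, which contributes $\lambda^{-2}$.
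\end{proof}

\subsection{Cutting and local operators}
The next lemma is a version of the excision property of \cite{BH24,RST24}. Let $c\subset F$ be a properly embedded compact 1-manifold which avoids the singular and the marked points. Call a graph \emph{good} if it is transverse to $c$ and induces an admissible marking on $c$.

\begin{lemma}\label{L:cut}
The module $\Sk(F,b)$ is spanned by the good graphs. The relations between them are generated by those of the surface cut along $c$, and by sliding across $c$ a graph in $c\times[0,1]$ with admissible ends.
\end{lemma}
\begin{proof}
Let $\Sk'$ be the module with this presentation. Consider an isotopy between good graphs which keeps a transverse projective crossing $y_i$ on each component $c_i$ of $c$. Put in general position, it moves coupons, cups and caps across $c$ one at a time, so it preserves the class in $\Sk'$. Any relation whose support avoids the $y_i$ then holds in $\Sk'$, because such an isotopy shrinks its support off $c$.

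For an admissible graph $\Gamma$, choose points $x_i$ on projective edges. Let $\varphi_t$ be an isotopy, supported near finitely many arcs, which carries each $x_i$ to a crossing $y_i\in c_i$ and makes $\varphi_1\Gamma$ good. Let $(x'_i,\varphi'_t,y'_i)$ be a second choice such that $\varphi$ is supported away from the $x'_i$, and $\varphi'$ away from the $y_i$. The isotopy $\varphi'_t\varphi_1\Gamma$ keeps the $y_i$, and the isotopy $\varphi'_1\varphi_t\Gamma$ keeps the $y'_i$. So $\varphi_1\Gamma=\varphi'_1\Gamma$ in $\Sk'$. Any two choices are in this position with respect to a third one. Hence the class of $\varphi_1\Gamma$ depends only on $\Gamma$.

Given a relation (S1)--(S3), or an isotopy with small support, choose the $x_i$ outside its support. The first paragraph shows that the relation is preserved. We have thus defined an inverse of the map $\Sk'\to\Sk(F,b)$.
\end{proof}

Let $F_0$ and $F_1$ be decorated surfaces which are identified near their boundaries. A \emph{local operator} is a family of linear maps $\Sk(F_0,b)\to\Sk(F_1,b)$, for admissible $b$, which commutes with gluing graphs in a collar. By Lemma \ref{L:cut}, it induces a map $\Sk(F_0\cup F')\to\Sk(F_1\cup F')$ for every $F'$ glued along the boundary. Local operators acting on disjoint subsurfaces commute.

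\subsection{Discs and spheres}
Let $\Delta$ be a regular disc, and let $b$ be an admissible marking whose colors have tensor product $P$. Evaluation identifies $\Sk(\Delta,b)$ with $\Hom(P,\unit)$. In a disc with singular points, (S2) sweeps the edges off disjoint arcs joining these points to the boundary. The module is then spanned by graphs with a single coupon.

\begin{lemma}\label{L:sphere}
Let $\Sigma$ be a decorated sphere with a single singular point $z$, which is positive.
\begin{enumerate}
\item The $\Aut(E)$-invariant linear forms on $\Sk(\Sigma)$ form a line over the field of scalars. If $\End_\cA(\unit)=\kk$, every linear form is invariant.
\item Let a circle with an admissible marking $b$ cut $\Sigma$ into a regular disc $\Delta$ and a disc $\Delta'$ containing $z$. Every non-zero invariant form induces a perfect pairing between $\Sk(\Delta,b)$ and $\Sk(\Delta',b)$.
\end{enumerate}
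\end{lemma}
\begin{proof}
Fix the leg by Lemma \ref{L:legs}, and view the complement of $z$ as a regular disc which the leg enters from below. Omit (S2) for the moment, and fix the value $\zeta\in E_z$ of the section near $z$. Lemma \ref{L:cut}, applied to a horizontal arc, identifies the resulting module with
\[
\int^{P\in\cP_1}\Hom(P,\unit)\otimes_\kk\Hom(D,P).
\]
By the Yoneda lemma, its linear forms are the maps $x\otimes y\mapsto\langle\mu_\zeta x,y\rangle$ with $\mu_\zeta\in\End_\cA(\unit)$.

In an instance of (S2), we may assume that the moving edge is the leftmost one on the arc and that a projective edge crosses the arc elsewhere. If $X$ is the color of the moving edge, the relation replaces $x\otimes y$ by $r_X(x)\otimes r'_X(y)$. It also replaces the section $\zeta$ on the left of this edge by the section $\zeta'$ on its right. By \eqref{E:rotation}, the family $(\mu_\zeta)$ respects these relations if and only if $r_X(\mu_\zeta x)=\mu_{\zeta'}r_X(x)$ for all $x$, that is, $\mu_\zeta\otimes\Id_X=\Id_X\otimes\mu_{\zeta'}$. The invariant forms are the constant families, and there are objects $X\neq0$ in every degree. This proves (1).

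For (2), we have $\Sk(\Delta,b)=\Hom(P,\unit)$, and $\Hom(D,P)$ maps onto $\Sk(\Delta',b)$. The pairing pulls back to the perfect pairing $\langle\mu x,y\rangle$, where $\mu\neq0$.
\end{proof}

\subsection{Finite dimensionality}
\begin{proposition}\label{P:finite}
If $\Sigma$ is closed, then $\Sk(\Sigma)$ is finite dimensional.
\end{proposition}
\begin{proof}
Assume that $\Sigma$ is connected. By \eqref{E:split} we can create, next to a projective edge, a region where the section takes any given value. So $\Sk(\Sigma)$ is spanned by graphs which avoid a fixed small disc and have a fixed section on it. Cut the complement into discs along a non-empty family of arcs. By Lemma \ref{L:cut}, we may assume that each arc meets a single edge, with a projective color. Its degree is determined by $E$, so we may take this color to be a fixed generator. The module of each disc is then a quotient of a fixed hom-space.
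\end{proof}

\section{Representation of the groupoid of homotopies}
\begin{theorem}\label{T:transport}
A homotopy between generic structures $s_0$ and $s_1$ on $F$, with no singular point on $\partial F$, induces an isomorphism $\Sk(F,s_0,b)\to\Sk(F,s_1,b)$, called \emph{transport}. It depends only on the homotopy class of the homotopy. It is compatible with concatenation, with diffeomorphisms, with isomorphisms of bundles and with gluing.
\end{theorem}
\begin{proof}
Along a path of generic structures, move the graph by an isotopy which follows the singular points, and carry the angles continuously. By (S0) this defines a local system on the space of generic structures.

We now use Thom transversality. In a generic family with at most two parameters, a degenerate singular point has the form $w=R\cdot(g(x),y)$ in positive coordinates depending on the parameters. Here $R$ takes values in $GL_2^+(\R)$, and
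\[
g=x^2-t\quad\text{(fold)}\qquad\text{or}\qquad g=\pm(x^3-t_1x)+t_2\quad\text{(cusp)}.
\]
Folds have codimension one. The events of codimension two are cusps and pairs of simultaneous folds. It is therefore enough to define an isomorphism across a fold, locally constant along the fold, and to check these two events.

\emph{Folds.} For small $t>0$ there are two new points $z_\pm=(\pm\sqrt t,0)$, of signs $\pm$. Let $\gamma$ be the segment between them. The \emph{birth map} moves the graph off a small disc and adds $\gamma$ as a $D$-colored edge from $z_+$ to $z_-$. The field $w$ does not vanish inside $\gamma$. Choose an angle from the tangent of this edge to $w$, continuously along $\gamma$, and take its two limits as phases. By (S3) this choice does not matter. By (S2), used twice, any edge can pass across $\gamma$. So the birth map is well defined, and it is locally constant along the fold.

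It is surjective. Indeed, (S2) sweeps all edges off $\gamma$. The relation $\Id_{D\otimes D^*}=\lambda^{-1}\coev_D\ev'_D$ then reconnects the two legs along $\gamma$.

To prove injectivity, fix the legs so that they point away from $\gamma$. Given a graph, join its two legs by a $D$-strand from $z_-$ to $z_+$ which follows $\gamma$ and passes over all edges. Regard the result as a graph for $t<0$, by identifying angles on the complement of $\gamma$. This operation respects (S2), the relations away from $\gamma$, and the passage of cups and caps across $\gamma$.

Suppose that a coupon $f$ crosses the new strand from left to right. The field $e_F$ has index $2$ at $z_+$. So along this path, the field for $t>0$ makes two more counterclockwise turns than the field for $t<0$. This lowers the angle of the coupon by $4\pi$, which amounts to replacing $f$ by $\sigma^2f$. By \eqref{E:radford}, the operation respects this move too. By Lemma \ref{L:legs} it defines a map of skein modules. Its composite with the birth map adds a small closed $D$-colored curve, whose value is a non-zero scalar. Hence the birth map is bijective. To a death we assign its inverse.

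\emph{Codimension two.} Births in disjoint discs commute. Near a cusp we may deform $R$ to the identity, carrying the phases. There is a region with one singular point and a region with three singular points on the $x$-axis. One passes from the first to the second by a birth on the left or on the right of the old point. We must show that the two birth maps agree.

Keep the old leg pointing upwards. In both births $w$ is a positive multiple of the tangent of the new edge, so we take the new phases to be $0$. Now turn the new legs upwards, so that the new edge becomes a cap. The phase at its positive end remains $0$. If its negative end is on the left, the cap is $\ev_D$ and the phase there becomes $-\pi$. If its negative end is on the right, the cap is $\ev'_D$ and the phase becomes $\pi$. By (S3), the identities required for the signs $(+,-,+)$ and $(-,+,-)$ are
\[
\Id_D\otimes\ev_D=\lambda^{-1}\ev'_D\otimes\Id_D\quad\text{and}\quad
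\ev_D\otimes\Id_{D^*}=\lambda^{-1}\Id_{D^*}\otimes\ev'_D.
\]
Both follow by composing with the isomorphism $\coev_D$ on the factors $D\otimes D^*$. The compatibilities in the statement hold by construction.
\end{proof}

We use transport to define the module of a non-generic structure as that of any nearby generic one.

\section{Chromatic maps}
The following condition replaces the chromatic map. It involves neither a trace nor a pivotal structure.

\begin{definition}
The category $\cat$ satisfies \emph{condition (P)} if, for all $g\in\Gr$ and $Q\in\cP$, the functor $-\otimes Q$ on $\cP_g$ is a retract of $\Hom(W_g,-)\otimes_\kk R'$ for some $R'\in\cP$.
\end{definition}

\begin{proposition}\label{P:perfect}
If $\kk$ is perfect, then condition (P) holds.
\end{proposition}
\begin{proof}
We use a classical criterion for projective bimodules, see \cite{AR91}. We may assume that $Q$ has degree $h$. Put $A=\End(W_g)$ and $B=\End(W_{gh})$. The functor $-\otimes Q:\cA_g\to\cA_{gh}$ is exact, so it is $-\otimes_AN$ for a bimodule $N$ which is flat over $A$. Its values are projective. Hence, with $\bar A=A/\operatorname{rad}A$ and $\bar B=B/\operatorname{rad}B$,
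\[
\Tor_1^{A\otimes B^{\rm op}}(\bar A\otimes_\kk\bar B^{\rm op},N)=\Tor_1^B(\bar A\otimes_AN,\bar B)=0.
\]
As $\kk$ is perfect, $\bar A\otimes_\kk\bar B^{\rm op}$ is the quotient of $A\otimes_\kk B^{\rm op}$ by its radical. So $N$ is a retract of a free bimodule. The latter represents $\Hom(W_g,-)\otimes_\kk W_{gh}^{\oplus n}$.
\end{proof}

Let $\cat$ be spherical with m-trace $\mt$. For $V\in\cat_g$, take bases $h^j$ of $\Hom(V,W_g)$ and $h_j$ of $\Hom(W_g,V)$ with $\mt(h^ih_j)=\delta_{ij}$. After straightening the $W_g$-strands in \cite[Definition 5.5]{CGHP26}, a \emph{chromatic map} of degree $g$ based on $Q\in\Proj$ is an element $\chr\in\End(W_g\otimes Q)$ such that
\begin{equation}\label{E:chromatic}
\sum_j(h_j\otimes\Id_Q)\,\chr\,(h^j\otimes\Id_Q)=\Id_{V\otimes Q}\qquad\text{for all }V\in\cat_g.
\end{equation}
The category is \emph{$\Gr$-chromatic} if such maps exist for all $g$ and $Q$.

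\begin{theorem}\label{T:chromatic}
A $\Gr$-finite spherical category is $\Gr$-chromatic if and only if it satisfies (P). This is always so when $\kk$ is perfect. If $\kk$ is imperfect, there is a finite spherical category over $\kk$ with no chromatic map.
\end{theorem}
\begin{proof}
By the Yoneda lemma, natural maps $\Hom(W_g,V)\otimes_\kk R'\to V\otimes Q$ correspond to morphisms $p:R'\to W_g\otimes Q$. Since $\Hom(W_g,V)=\Hom(V,W_g)^*$, natural maps in the other direction correspond to morphisms $i:W_g\otimes Q\to R'$. Their composite is the left side of \eqref{E:chromatic} with $\chr=pi$. So (P) is equivalent to \eqref{E:chromatic} for projective $V$. Both sides of \eqref{E:chromatic} are natural in $V$, and every $V$ receives an epimorphism from a projective. This proves the first claim, and Proposition \ref{P:perfect} gives the second.

Let $L/\kk$ be a purely inseparable extension of degree $p$. Consider the $L[\Z/p]$-modules $L^a\oplus P$ with $P$ free. Keep the morphisms whose component $L^a\to L^b$ is a matrix over $\kk$. Every composite $L\to P\to L$ is zero, so this is a pivotal monoidal $\kk$-category. Every module embeds in a free one, so the epimorphisms are the surjections. Hence the category is sharp, and its projectives are the free modules.

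Compose the usual $L$-valued m-trace with a non-zero $\kk$-linear form $\tau:L\to\kk$. The result is a non-degenerate m-trace. Let $e_a$ and $e^a$ be bases of $L$ dual for $\tau$. For projective $V$, the left side of \eqref{E:chromatic} is a multiple of $\omega=\sum_ae_ae^a$. But $\tau(\mu\omega)=\Tr_{L/\kk}(\mu)=0$ for all $\mu\in L$, so $\omega=0$.
\end{proof}

\section{The 3-dimensional $\Gr$-HQFT}
From now on $\cat$ satisfies (P).

\subsection{Morse functions and standard handles}
Morse functions on a cobordism have the source and the target as extreme level sets. They are required to have no critical point of index $0$, but critical values may coincide. We use the following results of Cerf theory \cite{Cer68,Cer70}. For the absence of index $0$, see \cite[Section 2]{Juh18} and \cite[Proposition 6.9]{CGHP26}.
\begin{enumerate}
\item[(C1)] If every component of $M$ meets the source, then $M$ has a Morse function. Any two are joined by a path of Morse functions, except for finitely many births and deaths of critical points of indices $(1,2)$ or $(2,3)$.
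\item[(C2)] Up to deformation, a birth of indices $(k,k+1)$ replaces the height function on a box $\Delta\times[0,1]$ by a fixed model function.
\item[(C3)] The group of orientation preserving diffeomorphisms of the 3-ball is connected.
\end{enumerate}

For $k=1,2,3$, put $q_k=-|x_-|^2+|x_+|^2$ on $\R^3=\R^k\times\R^{3-k}$, and let
\[
H_k=\{|q_k|\le1,\ |x_-||x_+|\le1\},\qquad\partial_\pm H_k=H_k\cap\{q_k=\pm1\}.
\]
The rest of $\partial H_k$ is a union of gradient lines, called the \emph{side}. The \emph{axis} of $H_1$ is the first coordinate line, and that of $H_2$ is the third. Give $H_k$ a constant structure, with $v=\partial_1$ for $k=1$ and $v=\partial_3$ otherwise, and take $n=\nabla q_k$. There is no singular point on the side. We deform the structure near the side, keeping it regular, so that it is constant along the flow there. Call the result $s_k$.

The annuli $\partial_+H_1$ and $\partial_-H_2$ are regular. The sphere $\partial_-H_3$ has a single singular point, which is positive. The same is true of the pair of discs $\partial_+H_2$.

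Suppose that we are given local operators $U_k$ from $\partial_-H_k$ to $\partial_+H_k$, one for each $\Gr$-bundle on $H_k$, compatible with isomorphisms of bundles. Let $f$ be a Morse function on a decorated cobordism $M$. At each critical point $p$, choose a positive chart $j:H_k\to M$ with $fj=f(p)+\varepsilon q_k$ and $\varepsilon$ small. Choose a gradient-like field $n$ which is standard in the charts. Finally choose a \emph{normalization}: a homotopy of the structure, relative to $\partial M$, to one which equals $s_k$ in each chart.

The regular levels of $f$ are now decorated surfaces. Between critical levels, the flow of $n$ gives a homotopy of structures, and we apply transport. Across a critical level we apply $U_k$ in the chart and transport outside. Let $Z_f(M)$ be the composite. The same recipe gives a local operator when $M$ has a vertical side along which the structure is regular and constant.

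\begin{lemma}\label{L:choices}
The map $Z_f(M)$ depends on these choices only through the orientations of the axes at the critical points of index $1$ and $2$. It is invariant under deformations of $f$ through Morse functions. It commutes with diffeomorphisms, and with homotopies of the structure acting by transport on $\partial M$.
\end{lemma}
\begin{proof}
Let all the data vary continuously. In a slab without critical points, the map commutes with transport on the two ends, by Theorem \ref{T:transport}. In a slab containing a chart, use an isotopy and a reparametrization of the values to keep the function and the chart fixed. The structure and the field $n$ then vary only outside the chart. The same conclusion follows, because $U_k$ commutes with transport in the complement. Operators on disjoint subsurfaces commute, so the order of two nearby critical values does not matter. This shows that $Z_f(M)$ is locally constant in all the data.

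It remains to find the components of the space of choices at a critical point. The fields $n$ form a convex set. The space of charts is homotopy equivalent to $K=S(O(k)\times O(3-k))$. For a given chart, the space of normalizations is homotopy equivalent to the space of paths in $\cY$ from the given structure at $p$ to the standard one. So the space of choices is the homotopy fibre of an orbit map $K\to\cY$. This map is onto on $\pi_1$, both for $\cY\simeq S^2$ and for $\cY\simeq SO(3)$. Hence the fibre has the same components as $K$. There is one for $k=3$. For $k=1,2$ there are two, distinguished by the orientation of the axis.
\end{proof}

\subsection{Handle maps and handle cancellation}
Using Lemma \ref{L:sphere}, we fix a non-zero invariant linear form $U_3$ on $\Sk(\partial_-H_3)$. Let $B$ be a decorated ball, viewed as a cobordism to $\emptyset$. Put $Z(B)=Z_f(B)$, where $f$ has a single critical point. By the Morse lemma, (C3) and Lemma \ref{L:choices}, this does not depend on $f$. It is a non-zero invariant form.

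The other handle maps are defined by means of two functions on $\R^3$:
\[
f_2=-(x^2-1)^2-y^2-z^2,\qquad f_1=-(x^2+y^2-1)^2-z^2+\varepsilon x,
\]
where $\varepsilon>0$ is small. Let $B_k$ be the ball $\{f_k\ge-C\}$, with $C$ large. The critical points of $f_2$ have indices $2,3,3$, and those of $f_1$ have indices $1,2,3$. Adding a growing multiple of $x$ to $f_k$ cancels a pair of indices $(k,k+1)$. So $f_k$ arises by one birth from a function with a single critical point. Fix orientations of the axes of $f_k$. We shall require that
\begin{equation}\label{E:ball}
Z_{f_k}(B_k)=Z(B_k)\quad\text{for every decoration of }B_k.
\end{equation}

All structures on a ball are homotopic. By Lemma \ref{L:choices}, it suffices to impose \eqref{E:ball} for one structure, which we take to be standard in a chart at the lowest critical point. Write the levels just below and just above this chart as $\partial_-H_k\cup F'$ and $\partial_+H_k\cup F'$. The form $Z(B_k)$ gives by transport a form $Z^-$ on the lower level. The remaining critical points give a form $Z^+$ on the upper level. By Lemma \ref{L:cut}, condition \eqref{E:ball} says that
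\begin{equation}\label{E:define}
Z^+(U_k(a)\cup a')=Z^-(a\cup a')
\end{equation}
for all admissible $b$, all $a\in\Sk(\partial_-H_k,b)$ and all $a'\in\Sk(F',b)$.

Suppose that $Z^+$ pairs $\Sk(\partial_+H_k,b)$ and $\Sk(F',b)$ perfectly. Then \eqref{E:define} has a unique solution for each $b$. By uniqueness, these solutions commute with collars and with isomorphisms of bundles, so they form a local operator. Thus we only need to find one structure on $B_k$ for which this pairing is perfect. In the framed case it is enough to describe the combing. Indeed $e$ exists on a ball, and it can be prescribed on disjoint charts.

\begin{proposition}\label{P:two}
There is a unique local operator $U_2$ satisfying \eqref{E:ball}.
\end{proposition}
\begin{proof}
Here $F'$ consists of two discs. Give it a combing, constant along the flow, with a single singular point. Take this point positive, and in the disc glued to the regular disc of $\partial_+H_2$. Each of the two spheres above the chart then has a single, positive, singular point. So the combing extends over $B_2$, and the pairing is perfect by Lemma \ref{L:sphere}.
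\end{proof}

Let $T$ be a regular decorated torus containing $\partial_-H_2$ as a non-separating annulus. Let $\Gamma$ be a graph in $T$ which crosses this annulus in parallel strands forming an admissible marking. Let $V$ be the module of the regular disc of $\partial_+H_2$ with this marking. Gluing the rest of $T$ to the disc as a collar defines an endomorphism $\Gamma_*$ of $V$.

\begin{lemma}\label{L:trace}
Let $Z$ be a non-zero invariant form on the module of the sphere obtained from $T$ by surgery. There is a scalar $\mu\neq0$ such that $Z(U_2\Gamma)=\Tr_V(\mu\Gamma_*)$ for all such $\Gamma$.
\end{lemma}
\begin{proof}
Let $V'$ be the module of the other disc of $\partial_+H_2$. Take for $a$ in \eqref{E:define} the parallel strands. Each of the three spheres in this equation is the union of a regular disc and a disc with one positive singular point. After identifying them by diffeomorphisms and transport, they give three pairings of $V$ with $V'$. By Lemma \ref{L:sphere}, these are perfect and differ by non-zero scalars which do not depend on the marking. So \eqref{E:define} says that, up to such a scalar, $U_2(a)=\sum_ix^i\otimes y_i$ for dual bases $x^i$ of $V$ and $y_i$ of $V'$. The form $Z$ gives a fourth such pairing, and $Z(U_2\Gamma)$ is its value on $\sum_i\Gamma_*x^i\otimes y_i$.
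\end{proof}

\begin{proposition}\label{P:one}
There is a unique local operator $U_1$ satisfying \eqref{E:ball}.
\end{proposition}
\begin{proof}
Here $A=\partial_+H_1$ and $F'$ are annuli, and their union is a torus $T$. We may assume that the attaching circle $\gamma$ of the critical point of index $2$ meets each annulus in one spanning arc and avoids the marked points. Choose a combing which is standard in the first two charts. Take it regular outside these charts, up to the level just above the second one. This is possible because regular combings form a contractible space. That level is a sphere with a single, positive, singular point, so the combing extends over $B_1$. Then $Z^+$ is given by Lemma \ref{L:trace}. Multiplication by $\mu$ is invertible, so we may ignore it.

Let $P$ and $Q$ be the products of the colors on the two circles of $\partial A$. They are projective. Cut $A$ and $F'$ along $\gamma$ into squares, and apply Lemma \ref{L:cut}. We obtain
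\[
\Sk(A,b)=\int^{X\in\cP_g}\Hom(X,\Phi X),\qquad\Sk(F',b)=\int^{Y\in\cP_g}\Hom(\Phi Y,Y),
\]
where $\Phi X=P\otimes X\otimes Q$ and $\Phi h=\Id_P\otimes\sigma^mh\otimes\Id_Q$. The degree $g$ is fixed by the sections at the ends of the arcs. The integer $m$ records the change in the angle of a coupon carried once around the annulus. For graphs given by $a:X\to\Phi X$ and $a':\Phi Y\to Y$, the circle $\gamma$ meets two strands, colored by $X$ and $Y$. Hence $V=\Hom(X,Y)$, and the pairing is
\begin{equation}\label{E:pairing}
(a,a')\longmapsto\Tr_{\Hom(X,Y)}\bigl(h\mapsto a'\circ\Phi h\circ a\bigr).
\end{equation}

Formula \eqref{E:pairing} makes sense for any linear endofunctor $\Phi$ of $\cP_g$. It takes direct sums of functors to orthogonal sums of pairings, so perfectness passes to retracts. Our $\Phi$ is the composite of an autoequivalence, of $-\otimes Q$ and of $P\otimes-$. By (P) it is a retract of a functor $\Hom(R,-)\otimes_\kk R'$ with $R,R'\in\cP_g$. It suffices to treat this functor.

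For it, the two coends are $\Hom(R,R')$ and $\Hom(R,R')^*$, by the Yoneda lemma. Explicitly, let $u:R\to X$, $u':X\to R'$, $\psi\in\Hom(R,Y)^*$ and $u'':R'\to Y$. Then $a=u\otimes u'$ has the class $u'u$, and $a'=\psi\otimes u''$ has the class $\psi(u''\circ-)$. The operator in \eqref{E:pairing} is $h\mapsto\psi(hu)\,u''u'$, whose trace is $\psi(u''u'u)$. So \eqref{E:pairing} is the canonical pairing, which is perfect.
\end{proof}

\begin{lemma}\label{L:flip}
With these operators, $Z_f(M)$ does not depend on the orientations of the axes.
\end{lemma}
\begin{proof}
Compute $Z_{q_k}(H_k)$ with a smaller chart whose axis is reversed. The result is a local operator $U'_k$. By Lemma \ref{L:choices}, reversing the axis at a critical point amounts to using $U'_k$ there in place of $U_k$. So we must show that $U'_k=U_k$.

The rotation $(x,y,z)\mapsto(-x,-y,z)$ preserves $f_2$ and reverses its axis. Equation \eqref{E:ball} holds for all decorations, and both of its sides commute with diffeomorphisms. Hence it also holds with the axis reversed, and $U'_2=U_2$ by the uniqueness in Proposition \ref{P:two}.

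The rotation $(x,y,z)\mapsto(x,-y,-z)$ preserves $f_1$ and reverses both of its axes. We already know that the axis at the point of index $2$ does not matter. So $U'_1$ satisfies \eqref{E:ball}, and $U'_1=U_1$ by Proposition \ref{P:one}.
\end{proof}

\begin{lemma}\label{L:cancel}
A birth of indices $(1,2)$ or $(2,3)$ does not change $Z_f(M)$.
\end{lemma}
\begin{proof}
Use (C2). After a homotopy we may assume that the structure on the box $\Delta\times[0,1]$ is a fixed regular product structure. The height function then gives the identity of $\Sk(\Delta,b)$, and the model function gives a local operator $U$ which does not depend on $M$.

To compute $U$, take the birth which produces $f_k$ on $B_k$. Choose a structure which is a product on the slab containing the box, with a single, positive, singular point in each level, outside the box. Let $B$ be the ball above this slab. Equation \eqref{E:ball} gives $Z(B)(U(a)\cup a')=Z(B)(a\cup a')$ for all $a\in\Sk(\Delta,b)$ and all $a'$ in the module of the complementary disc. By Lemma \ref{L:sphere}, $U(a)=a$.
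\end{proof}

\subsection{Main result}
\begin{theorem}\label{T:main}
Let $\cat$ be a $\Gr$-finite category. Assume that $\kk$ is perfect or, more generally, that (P) holds. Then there is a symmetric monoidal functor
\[
\Sk:\Cob_{\rm fr}\to\Vect
\]
with values in finite dimensional vector spaces. It sends a decorated surface to its skein module, a cylinder to the transport map, and a standard handle of index $k$ to $U_k$. If $\cat$ is pivotal, there is also such a functor $\Sk:\Cob_{\rm cb}\to\Vect$.
\end{theorem}
\begin{proof}
Put $\Sk(M)=Z_f(M)$. By (C1) and Lemmas \ref{L:choices}, \ref{L:flip} and \ref{L:cancel}, this depends only on the class of the decorated cobordism. Concatenating Morse functions shows that $\Sk$ respects composition, and a product cylinder gives the identity. The construction commutes with diffeomorphisms and takes disjoint unions to tensor products. So $\Sk$ is symmetric monoidal. Its values are finite dimensional by Proposition \ref{P:finite}.
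\end{proof}

\begin{corollary}\label{C:closed}
Assume that $\End_\cA(\unit)=\kk$. Fix a non-zero vector $u$ in the module of the boundary of the unit ball, with a constant structure and the trivial bundle. Let $M$ be a closed connected decorated 3-manifold. Embed the ball in $M$ preserving the orientation, deform the structure to the constant one there, and remove its interior to get $\dot M$. Then $\Sk(\dot M)(u)\in\kk$ is an invariant of $M$. It is non-zero for $M=S^3$.
\end{corollary}
\begin{proof}
By Lemma \ref{L:sphere}, the module is a line on which $\Aut(E)$ acts trivially. The pairs of an embedding and a deformation form a connected space, as in Lemma \ref{L:choices} for $k=3$. If $M=S^3$, then $\dot M$ is a ball and $\Sk(\dot M)\neq0$.
\end{proof}

\section{Relation with the spherical skein $\Gr$-HQFT}
\subsection{Forgetting the combing}
\begin{theorem}\label{T:compare}
Let $\cat$ be a pivotal $\Gr$-finite category satisfying (P).
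\begin{enumerate}
\item If $\Sigma$ is closed and $v=n$, then $\Sk(\Sigma)$ is the skein module of \cite[Definition 4.1]{CGHP26}.
\item If $\cat$ is spherical and $U_3$ is given by its m-trace, then $\Sk$ is isomorphic to the pullback to $\Cob_{\rm cb}$ of the HQFT of \cite[Theorem 6.7]{CGHP26}.
\item If $\Sk$ is isomorphic to the pullback of a functor on oriented non-compact $\Gr$-decorated cobordisms, then $\cat$ is spherical.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We first replace colors in $\cA$ by colors in $\cat$. Lemma \ref{L:cut} holds for both. For a disc with an admissible marking colored in $\cat$, the two modules agree by Proposition \ref{P:envelope}. Cutting along arcs expresses the module of a connected surface with boundary as a coend of disc modules, over $\Proj$ or over its idempotent completion. These coends agree. This applies in particular to annuli. Cutting off a disc then gives the claim for closed surfaces.

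The module of \cite{CGHP26} uses a trivialization of $E$ over a set $Y$ of base points. It is spanned by the graphs in $\Sigma\setminus Y$ whose section equals this trivialization on $Y$, and only edges of degree $1$ may cross $Y$. It maps to $\Sk(\Sigma)$. To define an inverse, move a graph off $Y$. Its section differs from the trivialization by some $\varphi\in\Gr^Y$. Correct this by the gauge isomorphisms $\varphi_*$ of \cite[Proposition 4.9]{CGHP26}. These are defined by pushing edges through base points, and they satisfy $(\varphi\varphi')_*=\varphi_*\varphi'_*$. So the result does not change when an edge crosses $Y$, and the inverse is well defined. Under this identification, changes of base points and of trivializations act by the identity.

(2) We may take $D=\unit$ and $\langle x,y\rangle=\mt(yx)$. The partial trace properties give $\beta=\Id$, and $\lambda=1$. Erasing the legs identifies the module of any combing with that of $v=n$. Transport becomes the identity, and $U_3$ becomes the 3-handle map of \cite{CGHP26}.

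Consider a graph which is good along the boundary of $\partial_-H_k$, for $k=2$ or $1$. The handle maps of \cite{CGHP26} can be computed inside $\partial_-H_k$, by cutting the strands or by inserting a chromatic map on a projective strand. As they belong to an HQFT, they solve \eqref{E:define}. By uniqueness they equal $U_2$ and $U_1$.

(3) The hypothesis gives an $\Aut(E)$-equivariant isomorphism between $\Sk(\partial_-H_3)$ and the module of $S^2$ with $v=n$. So the latter has a non-zero invariant form. This is a linear form on the admissible skein module of $S^2$ defined without sections. Such forms are the m-traces on $\Proj$, see \cite[Theorem 3.7]{CGHP26}. A non-zero m-trace gives a non-zero natural pairing of the functors $\Hom(-,\unit)$ and $\Hom(\unit,-)$ on $\cP$. Both functors are simple, so it is non-degenerate.
\end{proof}

\subsection{The quantum Borel algebra}
\begin{proposition}\label{P:hopf}
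Assume that $\End_\cA(\unit)=\kk$. Changing the structure of $M$ inside a ball by a generator of $\pi_3(\cY)=\Z$ multiplies $\Sk(M)$ by $\lambda^{\pm1}$.
\end{proposition}
\begin{proof}
Consider the following loop of structures on a regular disc $\Delta$. Create a pair $z_\pm$, rotate $dw$ at $z_+$ through one full turn without creating other singular points, and cancel the pair. Its singular set in $\Delta\times[0,1]$ is an unknot. Without the rotation the loop is null-homotopic, and the rotation changes the Pontryagin framing of the unknot by $\pm1$. So the loop has Hopf invariant $\pm1$ and represents a generator of $\pi_3(S^2)\cong\pi_3(SO(3))$. It adds $2\pi$ to the phase at $z_+$, so it acts by $\lambda$.
\end{proof}

Let $\kk=\C$, and let $\xi$ be a root of unity of odd order $\ell\ge3$. The Borel part of the unrestricted quantum group of $\mathfrak{sl}_2$ is generated by $K^{\pm1}$ and $X$, with
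\[
KX=\xi^2XK,\qquad\Delta(K)=K\otimes K,\qquad\Delta(X)=1\otimes X+X\otimes K.
\]
It has the pivot $K$, and it is free of rank $\ell^2$ over the central Hopf subalgebra $Z_0=\C[K^{\pm\ell},X^\ell]$. The characters of $Z_0$ form the group $\Gr\cong\C^\times\ltimes\C$. The finite dimensional modules which are semisimple over $Z_0$ therefore form a pivotal $\Gr$-finite category. Theorem \ref{T:main} gives a non-compact combed $\Gr$-HQFT for this category, which is the kind of extension asked for in \cite{CGPV23}.

The projective cover of $\unit$ has a basis $p,Xp,\dots,X^{\ell-1}p$ with $Kp=p$. Its socle is $D$, on which $K$ acts by $\xi^{-2}$. So $D\not\cong\unit$, and no pivotal structure makes the category spherical. Moreover $\lambda=\xi^{\pm2}$ has order $\ell$. By Corollary \ref{C:closed} and Proposition \ref{P:hopf}, the invariant of $S^3$ takes exactly $\ell$ values as the combing varies.

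\end{document}
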